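\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\uapp}{u_{\mathrm{app}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A Short Justification of the Coupled Mode Asymptotics]{A Short Justification of the Coupled Mode Asymptotics in the Periodic Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

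\begin{abstract}
Dohnal and Helfmeier showed that wavepackets of amplitude $\eps^{1/2}$, carried by two counterpropagating Bloch waves of the one dimensional periodic nonlinear Schr\"odinger equation, follow the coupled mode equations with a uniform error $O(\eps^{3/2})$ for times $O(\eps^{-1})$. We give a short proof of this theorem which uses no spectral theory. One corrector, obtained by variation of constants, removes the leading part of the residual for all wavenumbers at once. The error is then controlled by a single linear estimate. No regularity of the band structure is assumed, and the periodic coefficients need only be bounded.
\end{abstract}

\maketitle

\section{Introduction}

Pulses in photonic crystals and condensates in optical lattices are commonly modeled by the periodic nonlinear Schr\"odinger equation
\begin{equation}\label{E:PNLS}
\ri\pa_t u+\pa_x^2u-(V(x)+\eps W(x))u-\sigma(x)|u|^2u=0,\qquad x,t\in\R .
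\end{equation}
The coefficients are real, $V$ and $\sigma$ are $2\pi$-periodic, and the period of the small perturbation $\eps W$ may be incommensurate with $2\pi$. At a frequency $\omega_0$ in the interior of the spectrum of $-\pa_x^2+V$ there are two Bloch waves $\phi_\pm(x)=p_\pm(x)e^{\ri k_\pm x}$, which travel in opposite directions. A broad wavepacket carried by both has the form
\begin{equation}\label{E:uapp}
\uapp(x,t):=\eps^{1/2}e^{-\ri\omega_0t}\big(A_+(\eps x,\eps t)\phi_+(x)+A_-(\eps x,\eps t)\phi_-(x)\big).
\end{equation}
Formally, the envelopes $A_\pm$ obey a first order system, the \textit{coupled mode equations} (CMEs). For suitable $W$ this system has the traveling gap solitons of \cite{AW89}.

Dohnal and Helfmeier \cite[Theorem 1]{DH17} justified this description by bounding $u-\uapp$ in the supremum norm by $c\eps^{3/2}$ on time intervals of length $O(\eps^{-1})$. They expand the solution in all Bloch eigenfunctions, truncate the envelopes in Fourier space, and add corrections near each wavenumber generated by $W$ and by the nonlinearity. This requires eigenvalue asymptotics and regularity of the band structure in the wavenumber, as well as separate constructions for rational and irrational $k_\pm$. The method was extended to arbitrary dimension in \cite{DW20}, for smoother coefficients and envelopes. A second line of work uses two-scale expansions \cite{BLP78} in physical variables. For smooth $V$, constant $\sigma$ and $W\equiv0$ this was done in \cite{GMS08}, with a hierarchy of correctors and a closure condition on the modes, and recently in \cite{Dan26}, with one corrector at a Dirac point. The $L^2$-based norms used there lose half a power of $\eps$ in one dimension, and the error bound in \cite{Dan26} is $O(\eps)$.

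Our aim is a short proof of the full theorem of \cite{DH17}. It rests on three observations. First, the corrector equation is an ordinary differential equation with the fundamental system $\phi_+,\phi_-$. Variation of constants solves it, and the CMEs are the condition for the solution to be bounded. Second, since the group velocity is nonzero, the CMEs provide one more spatial derivative of $A_\pm$ than is assumed, so no truncation is needed. Third, equation \eqref{E:PNLS} is autonomous. Hence the estimate which compares the solution with the ansatz also compares the solution with its own time translates. This controls the time derivative and, through the equation, the supremum norm of the error.

The tools themselves are known. Norms of $L^1$-type in the wavenumber were used for CMEs in \cite{SU01} and, in Bloch variables, in \cite{DH17}. They play the role of the Wiener algebra in geometric optics \cite{JMR94,CDS10}. The corrector is the first term of the expansions in \cite{GMS08,Dan26}, and the Gronwall argument for cubic nonlinearities follows \cite{KSM92}. Estimating one time derivative in place of two space derivatives is Kato's device \cite{Kato87}, and our linear estimate is the dissipativity argument of \cite{LP61}.

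\subsection{The Structure of the Paper}
Section \ref{S:Bloch} describes the carrier waves and solves the corrector equation. In Section \ref{S:formal} we derive the CMEs and compute the residual. The approximation theorem is stated and proved in Section \ref{S:justif}. Section \ref{S:discuss} comments on the assumptions.

\section{Linear Bloch waves; the corrector equation}\label{S:Bloch}

A function $f$ on $\R$ is called \textit{$k$-quasiperiodic} if $f(x+2\pi)=e^{2\pi\ri k}f(x)$. Let $\cQ$ be the set of finite sums of bounded measurable quasiperiodic functions, with arbitrary real values of $k$. It is closed under products and complex conjugation. For $f,g\in\cQ$ we define
$$
\mu(f):=\lim_{n\to\infty}\frac1n\int_0^{2\pi n}f\,dx,\qquad \langle f,g\rangle:=\mu(f\overline g).
$$
Summing a geometric series, we find for a $k$-quasiperiodic $f$, with $I:=(0,2\pi)$,
\begin{equation}\label{E:mean}
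\mu(f)=\int_If\,dx\quad\text{if }k\in\Z,\qquad \mu(f)=0\quad\text{if }k\notin\Z .
\end{equation}
Throughout the paper we assume
\begin{itemize}
\item[(A)] $V,\sigma\in L^\infty(\R)$ are real and $2\pi$-periodic, and $W\in\cQ$ is real.
\end{itemize}

Let $\cL:=-\pa_x^2+V-\omega_0$. As in \cite[Section 2]{DH17}, the carrier waves $\phi_\pm=p_\pm e^{\ri k_\pm x}$, with $2\pi$-periodic $p_\pm$, satisfy
$$
\cL\phi_\pm=0,\qquad \phi_-=\overline{\phi_+},\qquad \|p_\pm\|_{L^2(I)}=1,
$$
and we are in one of the cases
\begin{enumerate}
\item[(a)] \textit{simple eigenvalues:} $k_+=-k_-\in(0,1/2)$,
\item[(b)] \textit{double eigenvalue:} $k_+=k_-\in\{0,1/2\}$ and $\int_Ip_+\overline{p_-}\,dx=0$.
\end{enumerate}
In both cases $\phi_\pm\in C^1(\R)$ and $\phi_\pm,\phi_\pm'\in\cQ$, and by \eqref{E:mean} the pair $\phi_+,\phi_-$ is orthonormal with respect to $\langle\cdot,\cdot\rangle$. The proof will not distinguish the two cases again.

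Since $\phi_\pm$ are linearly independent, their Wronskian $d:=\phi_+'\phi_--\phi_+\phi_-'$ is a nonzero imaginary constant. We have $2\phi_\pm'\phi_\pm=(\phi_\pm^2)'$ and $2\phi_\pm'\phi_\mp=(\phi_+\phi_-)'\pm d$, and derivatives of bounded functions have mean zero. Hence
\begin{equation}\label{E:cg}
\langle\phi_\pm',\phi_\mp\rangle=0,\qquad 2\langle\phi_\pm',\phi_\pm\rangle=\pm\ri c_g,\qquad\text{where } c_g:=-2\pi\ri d\in\R\setminus\{0\}.
\end{equation}

\begin{lemma}\label{L:corr}
If $f\in\cQ$ and $\langle f,\phi_+\rangle=\langle f,\phi_-\rangle=0$, then $\cL g=f$ has a solution $g\in H^2_{\rm loc}(\R)$ with $g,g'\in\cQ$.
\end{lemma}

\begin{proof}
Every $h\in\cQ$ with $\mu(h)=0$ has a primitive in $\cQ$. Indeed, a $k$-quasiperiodic summand $h_k$ with $k\notin\Z$ has the $k$-quasiperiodic primitive
\begin{equation}\label{E:prim}
(e^{2\pi\ri k}-1)^{-1}\int_x^{x+2\pi}h_k(y)\,dy .
\end{equation}
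The rest of $h$ is periodic with zero integral over $I$ by \eqref{E:mean}, so it has a periodic primitive.

Because $\mu(f\phi_\mp)=\langle f,\phi_\pm\rangle=0$, we can thus choose $a_\pm\in\cQ$ with $a_\pm'=\mp f\phi_\mp/d$. Then $\sum_\pm a_\pm'\phi_\pm=0$ and $\sum_\pm a_\pm'\phi_\pm'=-f$. Therefore $g:=\sum_\pm a_\pm\phi_\pm$ satisfies $g'=\sum_\pm a_\pm\phi_\pm'$ and $g''=(V-\omega_0)g-f$.
\end{proof}

\section{Formal Asymptotics}\label{S:formal}

The substitution $u=\eps^{1/2}e^{-\ri\omega_0t}v$ turns \eqref{E:PNLS} into
\begin{equation}\label{E:v}
\ri\pa_tv=\cL v+\eps N(v),\qquad N(v):=Wv+\sigma|v|^2v,
\end{equation}
and $\uapp$ into $v_0:=\sum_\pm A_\pm(X,T)\phi_\pm(x)$, where $X:=\eps x$ and $T:=\eps t$. The identities of this section are exact. The differentiability they require is verified in Lemma \ref{L:ansatz}.

For $B=B(X,T)$ and $g=g(x)$ the product rule gives
\begin{equation}\label{E:prod}
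(\ri\pa_t-\cL)(Bg)=-B\,\cL g+\eps(\ri\pa_TB\,g+2\pa_XB\,g')+\eps^2\pa_X^2B\,g .
\end{equation}
Expanding $|v_0|^2v_0$ with the help of $\phi_-=\overline{\phi_+}$, we obtain
\begin{equation}\label{E:res0}
\begin{gathered}
(\ri\pa_t-\cL)v_0-\eps N(v_0)=\eps F+\eps^2\sum_\pm\pa_X^2A_\pm\,\phi_\pm,\\
F:=\sum_\pm\ri\pa_TA_\pm(X,T)\phi_\pm(x)+\sum_{j=1}^8B_j(X,T)f_j(x),
\end{gathered}
\end{equation}
where the eight pairs $(B_j,f_j)$, all with $f_j\in\cQ$, are
\begin{equation}\label{E:pairs}
\begin{gathered}
(\pa_XA_\pm,\ 2\phi_\pm'),\qquad (A_\pm,\ -W\phi_\pm),\\
\big((|A_\pm|^2+2|A_\mp|^2)A_\pm,\ -\sigma|\phi_+|^2\phi_\pm\big),\qquad (A_\pm^2\overline{A_\mp},\ -\sigma\phi_\pm^3).
\end{gathered}
\end{equation}
For fixed $(X,T)$ we regard $F$ as an element of $\cQ$. By \eqref{E:cg} the two conditions $\langle F,\phi_\pm\rangle=0$ are the CMEs
\begin{equation}\label{E:CME}
\begin{split}
\ri(\pa_T+c_g\pa_X)A_++\kappa A_-+\kappa_sA_++\alpha(|A_+|^2+2|A_-|^2)A_+&\\
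+\beta(|A_-|^2+2|A_+|^2)A_-+\overline\beta A_+^2\overline{A_-}+\gamma A_-^2\overline{A_+}&=0,\\
\ri(\pa_T-c_g\pa_X)A_-+\kappa A_++\kappa_sA_-+\alpha(|A_-|^2+2|A_+|^2)A_-&\\
+\overline\beta(|A_+|^2+2|A_-|^2)A_++\beta A_-^2\overline{A_+}+\overline\gamma A_+^2\overline{A_-}&=0
\end{split}
\end{equation}
with
\begin{equation}\label{E:coeffs}
\begin{gathered}
\kappa=-\mu(W\phi_-^2),\qquad \kappa_s=-\mu(W|\phi_+|^2),\\
\alpha=-\mu(\sigma|\phi_+|^4),\qquad \beta=-\mu(\sigma|\phi_+|^2\phi_-^2),\qquad \gamma=-\mu(\sigma\phi_-^4).
\end{gathered}
\end{equation}
Following \cite{DH17}, we have chosen the free constant phase of $\phi_+$ so that $\kappa$ is real.

\begin{remark}\label{R:coeffs}
These are the coefficients of \cite[Section 3]{DH17}, whose case distinctions are contained in \eqref{E:mean}. Indeed, \eqref{E:cg} gives $c_g=2\int_I(k_+p_+-\ri p_+')\overline{p_+}\,dx$. If $W=\sum_na_ne^{\ri nk_Wx}$, then $\kappa_s$ sees only the modes with $nk_W\in\Z$, and $\kappa$ only those with $nk_W\in2k_++\Z$. In case (a) we have $\beta=0$, and also $\gamma=0$ unless $k_+=1/4$. All remaining means are integrals over $I$.
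\end{remark}

Suppose now that \eqref{E:CME} holds, and put $Pf:=\sum_\pm\langle f,\phi_\pm\rangle\phi_\pm$. Then $PF=0$ and $P\phi_\pm=\phi_\pm$, so that
$$
F=F-PF=\sum_{j=1}^8B_j\,(f_j-Pf_j).
$$
Lemma \ref{L:corr} provides $g_j$ with $\cL g_j=f_j-Pf_j$ and $g_j,g_j'\in\cQ$. We define the corrector
$$
v_1:=\sum_{j=1}^8B_j(X,T)g_j(x).
$$
By \eqref{E:prod}, adding $\eps v_1$ to $v_0$ cancels the term $\eps F$ in \eqref{E:res0}:
\begin{equation}\label{E:res}
\begin{gathered}
(\ri\pa_t-\cL)(v_0+\eps v_1)=\eps N(v_0)+\eps^2R,\\
R:=\sum_\pm\pa_X^2A_\pm\,\phi_\pm+\sum_{j=1}^8\big(\ri\pa_TB_j\,g_j+2\pa_XB_j\,g_j'+\eps\pa_X^2B_j\,g_j\big).
\end{gathered}
\end{equation}

\section{Rigorous Justification of the CMEs}\label{S:justif}

We normalize the Fourier transform by $B(X)=\int_\R\widehat B(K)e^{\ri KX}dK$ and write $L^1_s(\R)$ for $L^1(\R)$ with the weight $(1+|K|)^s$.

\begin{theorem}\label{T:main}
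Assume {\rm(A)} and let $\phi_\pm$ be as in case {\rm(a)} or {\rm(b)}. Let $T_0>0$, $s_A\geq2$, and let $(A_+,A_-)$ solve \eqref{E:CME} with
$$\widehat A_\pm\in C^1\big([0,T_0],L^1_{s_A}(\R)\cap L^2(\R)\big).$$
Then there are $c,\eps_0>0$ such that for $\eps\in(0,\eps_0)$ the solution $u$ of \eqref{E:PNLS} with $u(\cdot,0)=\uapp(\cdot,0)$ satisfies
$$
\|u(\cdot,t)-\uapp(\cdot,t)\|_{C_b^0(\R)}\leq c\eps^{3/2}\quad\text{and}\quad\lim_{|x|\to\infty}u(x,t)=0
$$
for all $t\in[0,\eps^{-1}T_0]$.
\end{theorem}

This contains Theorem 1 of \cite{DH17}. There $V$ and $\sigma$ are continuous, and $W\in C^2(\R)$ has the period $2\pi/k_W$ and is a trigonometric polynomial if $k_W\notin\Q$. Trigonometric polynomials belong to $\cQ$. If $k_W\in\Q$, then $W$ has a period $2\pi m$ with $m\in\N$. It is then the sum over $j=0,\dots,m-1$ of the $\frac jm$-quasiperiodic functions $\frac1m\sum_{n=0}^{m-1}e^{-2\pi\ri jn/m}W(x+2\pi n)$, so again $W\in\cQ$. The remaining hypothesis (H1) of \cite{DH17}, on the regularity of the band structure, is not needed.

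To speak of the solution $u$, we use the standard well-posedness of the one dimensional cubic equation \cite[Chapter 3]{Caz03}: for real $V,W,\sigma\in L^\infty(\R)$ and initial data in $H^1(\R)$, equation \eqref{E:PNLS} has a unique solution $u\in C(\R,H^1(\R))\cap C^1(\R,H^{-1}(\R))$. We take no bound on $u$ from this result. That $\uapp(\cdot,0)\in H^1(\R)$ is part of Lemma \ref{L:ansatz}.

\subsection{Bloch Transformation, Function Spaces}

Let $\B:=\R/\Z$. For $q\in\{2,\infty\}$ let $\cX_q$ consist of the functions
$$
w(x)=\int_\B w_k(x)\,dk\qquad\text{with}\qquad\|w\|_{\cX_q}:=\int_\B\|w_k\|_{L^q(I)}\,dk<\infty,
$$
where $w_k(x)$ is measurable in $(x,k)$ and $k$-quasiperiodic in $x$. The translates
\begin{equation}\label{E:Fcoef}
w(x+2\pi n)=\int_\B e^{2\pi\ri nk}w_k(x)\,dk,\qquad n\in\Z,
\end{equation}
are the Fourier coefficients of $k\mapsto w_k(x)$. Hence $w$ determines its Bloch transform $(w_k)$, and $\cX_2$ is a Banach space isometric to $L^1(\B,L^2(I))$. By \eqref{E:Fcoef} it embeds continuously in $L^2_{\rm loc}(\R)$, and
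\begin{equation}\label{E:sup}
\|w\|_{L^\infty(\R)}\leq\|w\|_{\cX_\infty},\qquad \|w\|_{\cX_2}\leq\sqrt{2\pi}\,\|w\|_{\cX_\infty}.
\end{equation}

\begin{lemma}\label{L:spaces}
Let $q\in\{2,\infty\}$.
\begin{enumerate}
\item[(i)] $H^1(\R)$ embeds continuously in $\cX_\infty$.
\item[(ii)] $\|\overline w\|_{\cX_q}=\|w\|_{\cX_q}$ and $\|wz\|_{\cX_2}\leq\|w\|_{\cX_\infty}\|z\|_{\cX_2}$.
\item[(iii)] Multiplication by any $f\in\cQ$ is bounded on $\cX_q$.
\item[(iv)] $\|B(\eps\,\cdot)\|_{\cX_\infty}\leq\|\widehat B\|_{L^1(\R)}$ for all $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in H^1(\R)$ take $w_k=\sum_ne^{-2\pi\ri nk}w(\cdot+2\pi n)$. Parseval's identity gives $\int_\B\|w_k\|_{H^1(I)}^2dk=\|w\|^2_{H^1(\R)}$. Now use $H^1(I)\hookrightarrow L^\infty(I)$ and the Cauchy--Schwarz inequality.

(ii) We have $(\overline w)_k=\overline{w_{-k}}$ and $(wz)_k=\int_\B w_{k-l}z_l\,dl$.

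(iii) If $f$ is $l$-quasiperiodic, then $(fw)_k=fw_{k-l}$.

(iv) For $w=B(\eps\,\cdot)$ we have $w_k(x)=\eps^{-1}\sum_{l\in k+\Z}\widehat B(l/\eps)e^{\ri lx}$.
\end{proof}

From (ii), (iii) and the identity $|w|^2w-|z|^2z=(|w|^2+|z|^2)(w-z)+wz\,\overline{(w-z)}$ we get for each $M>0$ a constant $L=L(M)$ such that
\begin{equation}\label{E:Lip}
\|N(w)-N(z)\|_{\cX_2}\leq L\|w-z\|_{\cX_2}\qquad\text{if }\|w\|_{\cX_\infty},\|z\|_{\cX_\infty}\leq M.
\end{equation}

The next lemma contains all that we need to know about $\cL$ in these spaces.

\begin{lemma}\label{L:ell}
Let $w\in\cX_2$ and suppose that the distribution $\cL w$ belongs to $\cX_2$. Then, with $c$ depending only on $\|V-\omega_0\|_{L^\infty}$,
\begin{align}
\|w\|_{\cX_\infty}&\leq c\,(\|w\|_{\cX_2}+\|\cL w\|_{\cX_2}),\label{E:ell}\\
\|w\|_{\cX_2}&\leq\|w+\ri\delta\cL w\|_{\cX_2}\qquad\text{for all }\delta\in\R.\label{E:diss}
\end{align}
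\end{lemma}

\begin{proof}
Put $f:=\cL w$ and let $\psi\in C_c^\infty(\R)$. Since $\cL$ commutes with translation by $2\pi$, formula \eqref{E:Fcoef} shows that all Fourier coefficients of the integrable function $k\mapsto\int_\R(w_k\cL\psi-f_k\psi)\,dx$ vanish. Letting $\psi$ run through a countable dense set of test functions, we get $\cL w_k=f_k$ on $\R$ for almost every $k$. For such $k$ we have $w_k\in H^2_{\rm loc}(\R)$, and $w_k'\overline{w_k}$ is $2\pi$-periodic. Integration by parts gives
$$
\int_If_k\overline{w_k}\,dx=\int_I\big(|w_k'|^2+(V-\omega_0)|w_k|^2\big)\,dx .
$$
This implies $\|w_k\|_{L^\infty(I)}\leq c\|w_k\|_{H^1(I)}\leq c(\|w_k\|_{L^2(I)}+\|f_k\|_{L^2(I)})$. As the right hand side is real, it also implies $\|w_k\|_{L^2(I)}\leq\|w_k+\ri\delta f_k\|_{L^2(I)}$. It remains to integrate over $k$.
\end{proof}

Below, an equation $\ri\pa_tw=\cL w+f$ with $w,f\in C([0,\tau],\cX_2)$ is meant to hold after pairing with test functions of $x$. We denote time averages by $w^h(t):=\frac1h\int_t^{t+h}w(s)\,ds$. Integrating the equation yields
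\begin{equation}\label{E:avg}
\cL w^h(t)=\frac{\ri}{h}\big(w(t+h)-w(t)\big)-f^h(t),\qquad 0\leq t<t+h\leq\tau .
\end{equation}

\begin{lemma}\label{L:lin}
If $w,f\in C([0,\tau],\cX_2)$ and $\ri\pa_tw=\cL w+f$, then
$$
\|w(t)\|_{\cX_2}\leq\|w(0)\|_{\cX_2}+\int_0^t\|f(s)\|_{\cX_2}\,ds\qquad\text{for all }t\in[0,\tau].
$$
\end{lemma}

\begin{proof}
We have $w^h\in C^1([0,\tau-h],\cX_2)$, and $\cL w^h=\ri\pa_tw^h-f^h\in\cX_2$ by \eqref{E:avg}. Thus for $0<t\leq\tau-h$ and $\delta\downarrow0$
$$
w^h(t)+\ri\delta\cL w^h(t)=w^h(t-\delta)-\ri\delta f^h(t)+o(\delta)\quad\text{in }\cX_2 .
$$
By \eqref{E:diss} the Lipschitz function $t\mapsto\|w^h(t)\|_{\cX_2}$ therefore has derivative at most $\|f^h(t)\|_{\cX_2}$ almost everywhere. Integrating and letting $h\to0$ proves the claim for $t<\tau$, and continuity extends it to $t=\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

We first bound the ansatz and the residual.

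\begin{lemma}\label{L:ansatz}
Under the assumptions of Theorem \ref{T:main}, let $\eps\in(0,1]$. Then $v_0(0)\in H^1(\R)$. On $[0,\eps^{-1}T_0]$ the function $v_0$ is continuous in $\cX_\infty$, the functions $v_1$ and $R$ are continuous in $\cX_2$, identity \eqref{E:res} holds, and
\begin{equation}\label{E:C0}
\|v_0\|_{\cX_\infty}+\eps^{-1}\|\cL v_0\|_{\cX_2}+\|v_1\|_{\cX_2}+\|R\|_{\cX_2}\leq C_0
\end{equation}
with $C_0$ independent of $\eps$ and $t$.
\end{lemma}

\begin{proof}
Let $\cA_s:=\{B:\widehat B\in L^1_s(\R)\}$, $s\geq0$. By Young's inequality this is a Banach algebra of bounded functions, and it is closed under conjugation. By assumption $A_\pm\in C^1([0,T_0],\cA_2\cap L^2)$, so the same holds for the cubic terms in \eqref{E:CME}. Since $c_g\neq0$, we can solve \eqref{E:CME} for $\pa_XA_\pm$ and obtain
$$
\pa_XA_\pm\in C([0,T_0],\cA_2\cap L^2).
$$
In particular $A_\pm(\cdot,0)\in H^1(\R)$, and thus $v_0(0)\in H^1(\R)$. As also $\pa_XA_\pm\in C^1([0,T_0],\cA_1)$, every $B_j$ in \eqref{E:pairs} lies in $C([0,T_0],\cA_2)\cap C^1([0,T_0],\cA_0)$. This justifies the use of \eqref{E:prod}. It also shows that each of $v_0$, $v_1$, $R$ and
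$$
\eps^{-1}\cL v_0=-\sum_\pm\big(2\pa_XA_\pm\,\phi_\pm'+\eps\pa_X^2A_\pm\,\phi_\pm\big)
$$
is a finite sum of terms $\eps^mB(\eps x,\eps t)f(x)$, where $m\in\{0,1\}$ and where $B\in C([0,T_0],\cA_0)$ and $f\in\cQ$ do not depend on $\eps$. Continuity and \eqref{E:C0} follow from Lemma \ref{L:spaces}(iii),(iv) and \eqref{E:sup}.
\end{proof}

Let now $\eps\in(0,1]$ and let $v\in C(\R,H^1(\R))$ be the solution of \eqref{E:v} with $v(0)=v_0(0)$. The decay of $u$ as $|x|\to\infty$ follows from $v(t)\in H^1(\R)$. By Lemma \ref{L:spaces}(i) and \eqref{E:Lip}, $v$ is continuous in $\cX_\infty$ and $N(v)$ is continuous in $\cX_2$.

Put $M:=C_0+1$ and $L:=L(M)$. Let $\tau$ be the largest number in $[0,\eps^{-1}T_0]$ such that
$$
\|v(t)\|_{\cX_\infty}\leq M\qquad\text{for all }t\in[0,\tau].
$$
Then $\tau>0$ because $\|v(0)\|_{\cX_\infty}\leq C_0$. On $[0,\tau]$ we have $\|N(v)\|_{\cX_2}\leq\sqrt{2\pi}LM$, by \eqref{E:Lip} with $z=0$. The constants $C_1,C_2,C_3$ below do not depend on $\eps$, $\tau$, $t$ or $h$.

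\smallskip
\textit{Step 1: comparison with the ansatz.} By \eqref{E:v} and \eqref{E:res}, $r:=v-v_0-\eps v_1$ solves
$$
\ri\pa_tr=\cL r+\eps\big(N(v)-N(v_0)\big)-\eps^2R,\qquad r(0)=-\eps v_1(0).
$$
Since $v-v_0=r+\eps v_1$, Lemma \ref{L:lin}, \eqref{E:Lip} and \eqref{E:C0} give for $t\in[0,\tau]$
$$
\|v(t)-v_0(t)\|_{\cX_2}\leq(2+T_0)C_0\eps+\eps L\int_0^t\|v(s)-v_0(s)\|_{\cX_2}\,ds .
$$
Because $\eps\tau\leq T_0$, Gronwall's lemma yields
\begin{equation}\label{E:step1}
\|v(t)-v_0(t)\|_{\cX_2}\leq C_1\eps,\qquad t\in[0,\tau].
\end{equation}

\smallskip
\textit{Step 2: comparison with a time translate.} Let $0<h<\tau$. The function $w:=v-v(0)$ vanishes at $t=0$ and solves $\ri\pa_tw=\cL w+\cL v_0(0)+\eps N(v)$. Lemma \ref{L:lin} and \eqref{E:C0} imply
$$
\|v(h)-v(0)\|_{\cX_2}\leq(C_0+\sqrt{2\pi}LM)\,\eps h .
$$
Next, $z:=v(\cdot+h)-v$ solves $\ri\pa_tz=\cL z+\eps\big(N(v(\cdot+h))-N(v)\big)$ on $[0,\tau-h]$. Lemma \ref{L:lin}, \eqref{E:Lip} and Gronwall's lemma give $\|z(t)\|_{\cX_2}\leq e^{LT_0}\|v(h)-v(0)\|_{\cX_2}$. We insert this in \eqref{E:avg}, applied to equation \eqref{E:v}, and get
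\begin{equation}\label{E:step2}
\|\cL v^h(t)\|_{\cX_2}\leq h^{-1}\|z(t)\|_{\cX_2}+\sqrt{2\pi}LM\eps\leq C_2\eps,\qquad t\in[0,\tau-h].
\end{equation}

\smallskip
\textit{Step 3: the supremum norm.} Fix $t\in[0,\tau)$ and let $0<h<\tau-t$. By \eqref{E:ell}, \eqref{E:step2} and \eqref{E:C0},
$$
\|v^h(t)-v_0(t)\|_{\cX_\infty}\leq c\,\big(\|v^h(t)-v_0(t)\|_{\cX_2}+(C_2+C_0)\eps\big).
$$
As $h\to0$, we have $v^h(t)\to v(t)$ in $H^1(\R)$, hence in $\cX_\infty$ and in $\cX_2$. With \eqref{E:step1}, and by continuity at $t=\tau$, we conclude that
\begin{equation}\label{E:final}
\|v(t)-v_0(t)\|_{\cX_\infty}\leq C_3\eps,\qquad t\in[0,\tau].
\end{equation}
For $\eps<\eps_0:=\min\{1,1/C_3\}$ this gives $\|v(\tau)\|_{\cX_\infty}<M$, so the maximality of $\tau$ forces $\tau=\eps^{-1}T_0$. Finally, $|u-\uapp|=\eps^{1/2}|v-v_0|$, and Theorem \ref{T:main} follows from \eqref{E:final} and \eqref{E:sup}. \hfill$\square$

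\section{Discussion}\label{S:discuss}

The coefficients $V$, $W$ and $\sigma$ were never differentiated. This matters already under the hypotheses of \cite{DH17}, where $\sigma$ is only continuous. Multiplication by such a $\sigma$ need not preserve the spaces $H^s(I)$, $s>1/2$, in which the cubic term is usually estimated. Here the cubic term is measured in $\cX_2$ only, and Step 2 recovers the stronger norm.

Two assumptions are used in an essential way by our argument. The dimension one enters through the Wronskian in Section \ref{S:Bloch} and the embedding $H^1(I)\hookrightarrow L^\infty(I)$. The finiteness of the sums in $\cQ$ ensures that only finitely many denominators $e^{2\pi\ri k}-1$ occur in \eqref{E:prim}. For irrational $k_W$ and infinitely many Fourier modes of $W$ these denominators can be arbitrarily small. Like \cite{DH17}, we do not treat that case.

\begin{thebibliography}{99}

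\bibitem{AW89}
A.~B. Aceves and S.~Wabnitz.
Self-induced transparency solitons in nonlinear refractive periodic media.
\textit{Phys. Lett. A}, 141:37--42, 1989.

\bibitem{BLP78}
A.~Bensoussan, J.-L. Lions, and G.~Papanicolaou.
\textit{Asymptotic Analysis for Periodic Structures}.
North-Holland, Amsterdam, 1978.

\bibitem{CDS10}
R.~Carles, E.~Dumas, and C.~Sparber.
Multiphase weakly nonlinear geometric optics for Schr\"odinger equations.
\textit{SIAM J. Math. Anal.}, 42:489--518, 2010.

\bibitem{Caz03}
T.~Cazenave.
\textit{Semilinear Schr\"odinger Equations}.
Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., Providence, 2003.

\bibitem{Dan26}
E.~Danesi.
Rigorous derivation of an effective model for periodic Schr\"odinger equations with linear band crossing of Dirac type.
Preprint, arXiv:2603.17747, 2026.

\bibitem{DH17}
T.~Dohnal and L.~Helfmeier.
Justification of the coupled mode asymptotics for localized wavepackets in the periodic nonlinear Schr\"odinger equation.
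\textit{J. Math. Anal. Appl.}, 450:691--726, 2017. Statements are quoted from arXiv:1602.04121.

\bibitem{DW20}
T.~Dohnal and L.~Wahlers.
Coupled mode equations and gap solitons in higher dimensions.
\textit{J. Differential Equations}, 269:2386--2418, 2020. arXiv:1810.04944.

\bibitem{GMS08}
J.~Giannoulis, A.~Mielke, and C.~Sparber.
Interaction of modulated pulses in the nonlinear Schr\"odinger equation with periodic potential.
\textit{J. Differential Equations}, 245:939--963, 2008.

\bibitem{JMR94}
J.-L. Joly, G.~M\'etivier, and J.~Rauch.
Coherent nonlinear waves and the Wiener algebra.
\textit{Ann. Inst. Fourier}, 44:167--196, 1994.

\bibitem{Kato87}
T.~Kato.
On nonlinear Schr\"odinger equations.
\textit{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 46:113--129, 1987.

\bibitem{KSM92}
P.~Kirrmann, G.~Schneider, and A.~Mielke.
The validity of modulation equations for extended systems with cubic nonlinearities.
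\textit{Proc. Roy. Soc. Edinburgh Sect. A}, 122:85--91, 1992.

\bibitem{LP61}
G.~Lumer and R.~S. Phillips.
Dissipative operators in a Banach space.
\textit{Pacific J. Math.}, 11:679--698, 1961.

\bibitem{SU01}
G.~Schneider and H.~Uecker.
Nonlinear coupled mode dynamics in hyperbolic and parabolic periodically structured spatially extended systems.
\textit{Asymptot. Anal.}, 28:163--180, 2001.

\end{thebibliography}

\end{document}
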